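\documentclass[a4paper, 10pt, twoside, notitlepage]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ha}{\mathcal{H}^1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}

\begin{document}

\title[Surface Energy Selects the Tripole Star]{Selection of Microstructure in the Modelling of Shape-Memory Alloys: Surface Energy, the Tripole Star and the Shape of Nuclei}
\author{Claude}
\date{Autonomous unpublished manuscript}

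\begin{abstract}
We ask which of the many stress-free states of a flexible multi-well problem is selected by a small surface energy. We answer this for the geometrically linearised hexagonal-to-rhombic transformation in an equilateral triangle with austenite boundary data. Minimisers of diffuse and of sharp interface energies converge to the self-similar tripole star which is seen in experiments, and we compute the exact leading order energy. The reason is that the star is the unique stress-free state of least interfacial energy, whatever the energies of the twin boundaries are. We also prove a sharp isoperimetric inequality: among simply connected stress-free nuclei whose rotation satisfies a one-sided bound, the triangle filled with the star is the unique optimiser.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

When a shape-memory alloy is cooled, its \emph{austenite} lattice is replaced by a mixture of symmetry related \emph{variants of martensite}. Elastic compatibility restricts how the variants can be arranged \cite{BJ87, B03}, but it often leaves an enormous freedom. This article is concerned with the arrangement which is realised once interfaces are given a small cost.

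\subsection{The hexagonal-to-rhombic phase transformation}

We identify $\R^2$ with $\C$ and set $\zeta:=e^{2\pi i/3}$ and $\Lambda:=\{1,\zeta,\bar\zeta\}$. The three transformation strains are
\begin{align*}
K:=\{e^{(w)}: w\in\Lambda\},\qquad
e^{(w)}:=-\begin{pmatrix}\Ima w&\Rea w\\ \Rea w&-\Ima w\end{pmatrix}.
\end{align*}
These are the wells of \cite{RTZ18}, written in axes which are turned by $\pi/4$. For a displacement $u$ we denote by $e(u)=\frac12(\nabla u+(\nabla u)^t)$ its \emph{strain} and by $\omega=\frac12(\p_1u_2-\p_2u_1)$ its \emph{rotation}. A \emph{stress-free nucleus} of martensite in austenite is a solution of
\begin{align}
\label{eq:incl}
e(u)\in K \mbox{ a.e. in }\Omega,\qquad u\in H^1_0(\Omega;\R^2).
\end{align}
This problem is highly flexible. As $0$ is the barycentre of $K$, convex integration \cite{MS99} yields infinitely many solutions in every domain. Solutions of fractional Sobolev regularity were constructed in \cite{RZZ16, RZZ17} and computed numerically in \cite{RTZ18}. We write
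\begin{align*}
\A(\Omega):=\{u\in H^1_0(\Omega;\R^2):\ e(u)\in BV(\Omega;K)\}
\end{align*}
for the solutions of finite surface energy, and $J_u\subset\Omega$ for the jump set of $e(u)$.

\subsection{The tripole star}

Electron micrographs of lead orthovanadate \cite{MA80} and of Mg-Cd \cite{KK91} show nested three-pointed stars, which also appear in Ginzburg--Landau simulations \cite{CJ01}. Cesana, Porta and Lookman \cite{CPL14} showed that this pattern is exactly stress-free in the linearised theory, cf. also \cite[Section 7]{RZZ16}. Nonlinear relatives are studied in \cite{CKZ17, CDRZZ20}.

To describe the pattern, we fix throughout the article
\begin{align*}
c:=\cos\frac{\pi}{12},\qquad s:=\sin\frac{\pi}{12},\qquad r:=\frac sc=2-\sqrt3,
\end{align*}
and note that $c-s=1/\sqrt2$. Let $T$ be the open equilateral triangle with vertex set $\Lambda$, and let $Q$ be the open convex kite with vertices $-1/r,\ \zeta,\ -r,\ \bar\zeta$. The kites
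\begin{align*}
Q_{k,w}:=(-r)^k\,w\,Q,\qquad k\in\Z,\ w\in\Lambda,
\end{align*}
tile the plane. The \emph{tripole star} is the displacement $u_*\in\A(T)$ which has strain $e^{(w)}$ and rotation $\sqrt3k-1$ on $Q_{k,w}\cap T$ (cf. Figure \ref{fig:star} and Lemma \ref{lem:star}).

\begin{figure}[t]
\begin{tikzpicture}[scale=2.1]
\foreach \t in {1,-0.268,0.0718,-0.0192}{
 \foreach \a in {0,120,240}{
  \draw[rotate=\a, scale=\t] (120:1)--(-0.268,0)--(240:1);}}
\draw[thick] (0:1)--(120:1)--(240:1)--cycle;
\end{tikzpicture}
\caption{The twin boundaries of the tripole star in $T$.}
\label{fig:star}
\end{figure}

The star is far from being the only element of $\A(T)$. For instance, $T$ can be cut into $m^2$ congruent triangles, each of which is filled with a copy of it.

\subsection{Surface energy as a selection mechanism}

Following \cite{RTZ18}, we consider the diffuse and the sharp interface energies
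\begin{align*}
E_\epsilon(u)&:=\int_T\dist^2(e(u),K)\,dx+\epsilon^2\int_T|\nabla^2u|^2dx,\\
E_{\epsilon,1}(u)&:=\int_T\dist^2(e(u),K)\,dx+\epsilon|\nabla^2u|(T)
\end{align*}
on $H^1_0(T;\R^2)$. All norms are Euclidean, and the energies are infinite unless $\nabla u\in H^1$ or $\nabla u\in BV$, respectively. Since the true form of the surface energy is unknown, we also allow for general elastic moduli and general twin boundary energies:
\begin{align*}
E_{\epsilon,S}(u,\chi):=\int_Tf(e(u),\chi)\,dx+\epsilon S(\chi),\qquad
S(\chi):=\int_{J_\chi}\varphi(\chi^-,\chi^+,n)\,d\Ha .
\end{align*}
Here $\chi\in BV(T;K)$. The densities are continuous and satisfy $f(e,\chi)\geq c_0|e-\chi|^2$ with $c_0>0$, $f(\chi,\chi)=0$, and $\varphi(\chi^-,\chi^+,n)=\varphi(\chi^+,\chi^-,-n)>0$.

R\"uland, Taylor and Zillinger \cite{RTZ18} proved that lower scaling bounds for such energies limit the regularity of convex integration solutions. They proposed to regard surface energy as a selection mechanism, and left open whether it is compatible with such solutions. For two wells, the states of finite surface energy are laminates \cite{DM95}, and the sharp interface limit is known \cite{CS06}. Selection principles have also been studied in a one-dimensional model \cite{DP18} and, through weighted jump set functionals, for orthogonal differential inclusions \cite{CP16}.

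The closest work to ours is due to Ginster, R\"uland, Tribuzio and Zwicknagl \cite{GRTZ24}. They showed that the minimum of $E_{\epsilon,1}$ is of order $\epsilon$ in special polygons such as $T$, but of order $\epsilon|\log\epsilon|$ in generic domains. This selects a class of shapes. It cannot select a microstructure, since all elements of $\A(T)$ have an energy of the same order.

\subsection{The main results}

Our first result identifies the selected microstructure and the exact constants.

\begin{thm}
\label{thm:select}
Assume that $S$ is lower semicontinuous with respect to $L^1$ convergence. As $\epsilon\to0$,
\begin{align*}
\frac{\inf E_\epsilon}{\epsilon}\to18\sqrt3,\qquad
\frac{\inf E_{\epsilon,1}}{\epsilon}\to18\sqrt2,\qquad
\frac{\inf E_{\epsilon,S}}{\epsilon}\to S(e(u_*)).
\end{align*}
In each of the three cases, the displacements of any family whose energy is within $o(\epsilon)$ of the infimum converge strongly in $H^1(T)$ to the tripole star $u_*$.
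\end{thm}

To our knowledge, this is the first identification of the limit of minimisers in a model for martensite whose boundary data admit convex integration solutions. The limit is the pattern which is observed, and it is the same for all three regularisations. It is also the limit for a frame indifferent model at small strains (Proposition \ref{prop:nonlin}). Behind this lies the following universal optimality of the star.

\begin{thm}
\label{thm:opt}
For every $u\in\A(T)$ and every density $\varphi$ as above,
\begin{align*}
S(e(u))\geq S(e(u_*)),
\end{align*}
with equality only if $u=u_*$. In particular, $\Ha(J_u)\geq3\sqrt6=\sqrt2\,\Ha(\p T)$.
\end{thm}

Our last result also optimises the shape of the nucleus. For $u\in\A(\Omega)$ the rotation has a constant trace $\sigma\in\{-1,1\}$ on $\p\Omega$ (Lemma \ref{lem:levels}). We call $u$ \emph{one-sided} if $\sigma\omega$ is bounded from above, by an arbitrary constant. The star is one-sided, as is every nucleus obtained by tiling with translated and dilated copies of $u_*$ and $-u_*(-\,\cdot)$.

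\begin{thm}
\label{thm:shape}
Let $\Omega\subset\R^2$ be a bounded, simply connected Lipschitz domain, and let $u\in\A(\Omega)$ be one-sided. Then for every $\gamma\in[0,\sqrt2)$
\begin{align}
\label{eq:iso}
\Ha(J_u)+\gamma\,\Ha(\p\Omega)\geq(\sqrt2+\gamma)\big(12\sqrt3\,|\Omega|\big)^{1/2}.
\end{align}
Equality holds if and only if $(\Omega,u)=(T,u_*)$ up to translations, dilations and the symmetries \eqref{eq:symm}.
\end{thm}

Here $\gamma$ is the ratio of the energy of the austenite-martensite interface to that of a twin boundary. We stress two limitations. Theorems \ref{thm:select} and \ref{thm:opt} concern the triangle and austenite data; we do not determine the limit in domains with logarithmic scaling. Moreover, we do not know whether Theorem \ref{thm:shape} holds without one-sidedness. No such assumption is made in Theorems \ref{thm:select} and \ref{thm:opt}.

The main idea is to sort the twin boundaries not only by the variants which they separate, but also by the value of the rotation, which turns out to be quantised. Every set on which the variant and the rotation are constant has a closed boundary. This gives a linear recursion for the signed lengths of the twin boundaries, and the recursion has exactly one summable solution. These lengths are hence invariants of the boundary value problem, and the star is the only state which realises them without cancellation.

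\subsection{Outline of the article}

In Section \ref{sec:structure} we derive the invariants, and in Section \ref{sec:opt} we deduce Theorem \ref{thm:opt} from them. Section \ref{sec:select} contains the proof of Theorem \ref{thm:select} and of its nonlinear variant. Theorem \ref{thm:shape} is proved in Section \ref{sec:shape}. We discuss the results in Section \ref{sec:discuss}. The forms of the Wulff inequality which we need are collected in the Appendix.

\section{Stress-Free States of Finite Surface Energy}
\label{sec:structure}

In this section $\Omega$ is a bounded Lipschitz domain with inner unit normal $\nu$. We freely use the basic theory of $BV$ functions from \cite{AFP00}. For a solution of \eqref{eq:incl} we define $w:\Omega\to\Lambda$ by $e(u)=e^{(w)}$. In complex notation we then have
\begin{align}
\label{eq:grad}
(\nabla u)\tau=i\omega\tau-i\bar w\bar\tau\quad\mbox{ for all }\tau\in\C.
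\end{align}
The transformations
\begin{align}
\label{eq:symm}
u\mapsto-u(-\,\cdot),\qquad u\mapsto-iu(-i\,\cdot)
\end{align}
map solutions in $\Omega$ to solutions in $-\Omega$ and $i\Omega$, respectively. The first one preserves the sign of $\omega$, and the second one reverses it.

\subsection{Quantisation of the rotation}

\begin{lem}
\label{lem:levels}
Let $u\in\A(\Omega)$. Then $\nabla u\in BV(\Omega)$, and its derivative is absolutely continuous with respect to $\Ha\llcorner J_u$. Moreover:
\begin{itemize}
\item[(i)] At $\Ha$-a.e. point of $J_u$ the rotation jumps by $\pm\sqrt3$. Let the normal $n$ point to the side on which $\omega$ is larger, and let $w^+$ be the trace of $w$ on that side and $w^-$ the other one. Then, for one choice of the sign $\pm$ and some $\varsigma\in\{-1,1\}$,
\begin{align}
\label{eq:twin}
w^+=\zeta^{\pm1}w^-,\qquad n=\varsigma\,e^{\pm i\pi/12}\,w^- .
\end{align}
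\item[(ii)] There is $\sigma\in\{-1,1\}$ such that $\omega\in\sigma+\sqrt3\Z$ a.e. in $\Omega$, and the traces satisfy $\omega=\sigma$ and $\bar w=-\sigma\nu^2$ a.e. on $\p\Omega$.
\end{itemize}
\end{lem}

\begin{proof}
The first claim follows from the identity $\p_j\p_lu_m=\p_je_{lm}+\p_le_{jm}-\p_me_{jl}$. The jump of a gradient field annihilates the tangent $\tau=in$. By \eqref{eq:grad} this means that
\begin{align}
\label{eq:hadamard}
[\bar w]=-[\omega]\,n^2 .
\end{align}
Since $|[w]|=\sqrt3$ on $J_u$, we obtain $|[\omega]|=\sqrt3$. Orient $n$ such that $[\omega]=\sqrt3$, and write $w^+=\zeta^{\pm1}w^-$. Then $[\bar w]=\sqrt3e^{\mp5\pi i/6}\,\overline{w^-}$. As $\bar w=w^2$ for $w\in\Lambda$, it follows that $n^2=e^{\pm i\pi/6}(w^-)^2$. This proves (i).

By (i) and the chain rule in $BV$, the function $\exp(2\pi i\omega/\sqrt3)$ has vanishing derivative. Hence $\omega$ and its trace take values in a single coset of $\sqrt3\Z$. Applying \eqref{eq:hadamard} to the extension of $u$ by zero, we find $\bar w=-\omega\nu^2$ and thus $|\omega|=1$ on $\p\Omega$. Since $2\notin\sqrt3\Z$, only one of the values $\pm1$ occurs.
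\end{proof}

By \eqref{eq:symm} we may, and from now on do, assume that $\sigma=-1$. For $\Omega=T$ this is automatic. Indeed, there $\nu\in\Lambda$, so that $w=-\sigma\nu$, which forces $\sigma=-1$. We call
\begin{align*}
k:=(\omega+1)/\sqrt3\in BV(\Omega;\Z)
\end{align*}
the \emph{level} of $u$. On $\p\Omega$ we have $k=0$ and $\nu=\pm w$. Accordingly we split the perimeter of $\Omega$ into
\begin{align}
\label{eq:ab}
a:=\Ha(\{x\in\p\Omega:\nu=w\}),\qquad b:=\Ha(\{x\in\p\Omega:\nu=-w\}).
\end{align}

\subsection{The star}

For completeness we verify the construction of \cite{CPL14} in our notation. The kites $Q_{k,w}$ and $Q_{k+1,\zeta^{\pm1}w}$ share the edge
\begin{align*}
I^\pm_k(w):=(-r)^kw\,[-r,\zeta^{\pm1}].
\end{align*}
As $\zeta+r=ie^{i\pi/12}\sqrt3/(2c)$, its length and its normal towards $Q_{k+1,\zeta^{\pm1}w}$ are
\begin{align}
\label{eq:edges}
\ell_k:=\frac{\sqrt3}{2c}\,r^k\qquad\mbox{and}\qquad(-1)^ke^{\pm i\pi/12}w .
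\end{align}

\begin{lem}
\label{lem:star}
There is $u_*\in H^1_{loc}(\R^2;\R^2)$ which has strain $e^{(w)}$ and rotation $\sqrt3k-1$ on each $Q_{k,w}$ and vanishes on $\p T$. Its restriction to $T$ belongs to $\A(T)$, and $\Ha(J_{u_*})=3\sqrt6$.
\end{lem}

\begin{proof}
The ring $T\setminus(-rT)$ consists of the three obtuse triangles $Q_{0,w}\cap T$ and the three acute triangles $Q_{1,w}\setminus(-rT)$. By scaling, the kites tile the plane, and the $I_k^\pm(w)$ are all their edges. By \eqref{eq:edges}, the prescribed matrix field satisfies \eqref{eq:twin}, and hence \eqref{eq:hadamard}, on every edge. It is therefore curl-free in $\R^2\setminus\{0\}$. It grows only logarithmically at the origin, so it is the gradient of a function in $H^1_{loc}(\R^2;\R^2)$.

The side of $T$ with inner normal $w$ runs through $Q_{0,w}$. By \eqref{eq:grad}, the derivative along it is $w-\bar w^2=0$. We may thus normalise $u_*=0$ on $\p T$. Finally, the edges in $T$ are those with $k\geq0$, and $6\sum_{k\geq0}\ell_k=3\sqrt3/(c-s)=3\sqrt6$.
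\end{proof}

\subsection{Signed lengths}

Let $u\in\A(\Omega)$. For $k\in\Z$ and $w\in\Lambda$ we denote by $G_{k,w}$ the set on which $u$ has level $k$ and variant $w$. These sets form a Caccioppoli partition of $\Omega$. Let $\Gamma^\pm_k(w)\subset J_u$ be the interface between $G_{k,w}$ and $G_{k+1,\zeta^{\pm1}w}$. By Lemma \ref{lem:levels}, these interfaces partition $J_u$ up to a null set. With $\varsigma$ as in \eqref{eq:twin}, we define their \emph{signed lengths} by
\begin{align*}
\lambda^\pm_k(w):=\int_{\Gamma_k^\pm(w)}\varsigma\,d\Ha .
\end{align*}
The key observation is that these numbers depend only on the domain.

\begin{prop}
\label{prop:signed}
For every $u\in\A(\Omega)$ with $\sigma=-1$, every $w\in\Lambda$ and both signs,
\begin{align}
\label{eq:signed}
\lambda_k^\pm(w)=\frac{a-b}{6c}\,(-r)^k\ \mbox{ if }k\geq0,\qquad\lambda^\pm_k(w)=0\ \mbox{ if }k<0.
\end{align}
\end{prop}

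\begin{proof}
\emph{Step 1: The closure relations.}
Let $a_w$ and $b_w$ be the lengths of the parts of $\p\Omega$ with inner normal $w$ and $-w$, respectively. From $\int_{\p\Omega}\nu\,d\Ha=0$ we get $\sum_w(a_w-b_w)w=0$. Hence $a_w-b_w=(a-b)/3$ for each $w\in\Lambda$.

Up to a null set, the reduced boundary of $G_{k,w}$ in $\R^2$ consists of the following pieces (cf. \cite[Theorem 4.17]{AFP00}):
\begin{itemize}
\item the two sets $\Gamma_k^\pm(w)$, with outer normal $\varsigma e^{\pm i\pi/12}w$;
\item the two sets $\Gamma^\pm_{k-1}(\zeta^{\mp1}w)$, with outer normal $-\varsigma e^{\pm i\pi/12}\zeta^{\mp1}w=\varsigma e^{\pm5\pi i/12}w$;
\item if $k=0$, the parts of $\p\Omega$ with outer normal $-w$ or $w$.
\end{itemize}
The outer normal of a bounded set of finite perimeter integrates to zero. After division by $w$ this reads
\begin{align}
\label{eq:closure}
\begin{split}
&e^{i\pi/12}\lambda_k^+(w)+e^{-i\pi/12}\lambda_k^-(w)\\
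&\qquad+e^{5\pi i/12}\lambda^+_{k-1}(\bar\zeta w)+e^{-5\pi i/12}\lambda^-_{k-1}(\zeta w)=\frac{a-b}{3}\,\delta_{k0}.
\end{split}
\end{align}

\emph{Step 2: Solution of the recursion.}
Since $\cos(5\pi/12)=s=rc$, the numbers in \eqref{eq:signed} solve \eqref{eq:closure}. Let $d_k\in\R^6$ be the difference between the six signed lengths of $u$ at level $k$ and these numbers. As $\Ha(J_u)<\infty$, we have $d_k\to0$ both for $k\to\infty$ and for $k\to-\infty$.

Each of the pairs $e^{\pm i\pi/12}$ and $e^{\pm5\pi i/12}$ is linearly independent over $\R$. The three complex equations \eqref{eq:closure} thus give $d_k=Bd_{k-1}$ for all $k\in\Z$, with a fixed invertible matrix $B\in\R^{6\times6}$. The decay of $B^kd_0$ for $k\to\infty$ places $d_0$ in the spectral subspace of $B$ for the eigenvalues of modulus less than one. The decay for $k\to-\infty$ places it in the one for modulus greater than one. Therefore $d_0=0$, and all $d_k$ vanish.
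\end{proof}

\section{Optimality of the Star}
\label{sec:opt}

\begin{proof}[Proof of Theorem \ref{thm:opt}]
Let $u\in\A(T)$. Here $a=3\sqrt3$ and $b=0$, so Proposition \ref{prop:signed} yields $\lambda_k^\pm(w)=(-1)^k\ell_k$ for $k\geq0$.

\emph{Step 1: The inequality.}
For $k\geq0$ let $\tilde\Gamma_k^\pm(w)$ be the part of $\Gamma_k^\pm(w)$ on which $\varsigma=(-1)^k$. Then
\begin{align*}
\Ha(\tilde\Gamma^\pm_k(w))\geq(-1)^k\lambda_k^\pm(w)=\ell_k=\Ha(I_k^\pm(w)).
\end{align*}
By \eqref{eq:twin} and \eqref{eq:edges}, the traces of the strain and the normal on $\tilde\Gamma_k^\pm(w)$ are the same as those of the star on $I_k^\pm(w)$. Summing over these disjoint sets gives $S(e(u))\geq S(e(u_*))$.

Assume from now on that equality holds. As $\varphi>0$, the sets $\tilde\Gamma_k^\pm(w)$ with $k\geq0$ then exhaust $J_u$ up to a null set, and each has length exactly $\ell_k$.

\emph{Step 2: The shape of the grains.}
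For $k<0$ the set $G_{k,w}$ has zero perimeter, so it is a null set. For $k\geq0$ let $C_{k,w}:=Q_{k,w}\cap T$. This is a convex polygon, namely a triangle for $k=0$ and a kite for $k\geq1$. By the list in the proof of Proposition \ref{prop:signed}, the outer normal of $G_{k,w}$ takes the same values as that of $C_{k,w}$, on sets of the same lengths.

Let $C$ be a translate of $C_{k,w}$ which contains the origin in its interior. The Wulff inequality \eqref{eq:wulff} gives
\begin{align*}
2|C|^{1/2}|G_{k,w}|^{1/2}\leq\Per_C(G_{k,w})=\Per_C(C)=2|C|.
\end{align*}
Hence $|G_{k,w}|\leq|C_{k,w}|$. Both families partition $T$, so equality holds for all $k\geq0$ and all $w$. By the equality case of \eqref{eq:wulff}, $G_{k,w}$ is a translate of $C_{k,w}$ up to a null set.

\emph{Step 3: The position of the grains.}
The boundary of $G_{0,w}$ contains the side of $T$ with outer normal $-w$. This side is the only edge of $C_{0,w}$ with that normal, and so $G_{0,w}=C_{0,w}$.

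Suppose that $G_{k,w}=C_{k,w}$ for all $w$. Then $\Gamma_k^+(w)=I_k^+(w)$, and this segment lies in the boundary of $G_{k+1,\zeta w}$. It is the only edge of $C_{k+1,\zeta w}$ with the corresponding outer normal, so the translation between these two polygons vanishes. By induction we obtain $\nabla u=\nabla u_*$, and hence $u=u_*$.
\end{proof}

\begin{rmk}
\label{rmk:types}
There are six crystallographic types of twin boundary, two for each pair of variants. Step 1 shows that the star minimises the length of each type separately, and even at each level separately. This is why the density $\varphi$ plays no role.
\end{rmk}

\section{Selection by Vanishing Surface Energy}
\label{sec:select}

We now pass from exact solutions to minimisers. Thanks to Theorem \ref{thm:opt}, a recovery sequence is needed only for the star.

\subsection{Lower and upper bounds}

Distinct wells have distance $\sqrt6$, and by \eqref{eq:grad} and Lemma \ref{lem:levels} we have $|[\nabla u]|=2\sqrt3$ on $J_u$ for $u\in\A(T)$.

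\begin{lem}
\label{lem:lower}
Consider a sequence $\epsilon\to0$ of competitors whose energy, in one of the three models, is bounded by $C\epsilon$. Along a subsequence, the displacements $u_\epsilon$ converge strongly in $H^1(T)$ to some $u\in\A(T)$. Along this subsequence, the lower limit of the energy divided by $\epsilon$ is at least
\begin{align*}
3\sqrt2\,\Ha(J_u)\mbox{ for }E_\epsilon,\qquad2\sqrt3\,\Ha(J_u)\mbox{ for }E_{\epsilon,1},\qquad S(e(u))\mbox{ for }E_{\epsilon,S}.
\end{align*}
\end{lem}

\begin{proof}
In all cases $\dist(e(u_\epsilon),K)\to0$ in $L^2$. By Korn's inequality, $u_\epsilon$ is bounded in $H^1_0$. If $e(u_\epsilon)$ converges almost everywhere, then it converges in $L^2$, and $u_\epsilon$ converges in $H^1_0$, again by Korn's inequality.

\emph{Step 1: The sharp interface energies.}
For $E_{\epsilon,1}$ the sequence $\nabla u_\epsilon$ is bounded in $BV$. For $E_{\epsilon,S}$ the sequence $\chi_\epsilon$ is bounded in $BV$, and $e(u_\epsilon)-\chi_\epsilon\to0$ in $L^2$. In both cases the claim follows from compactness in $BV$ and from lower semicontinuity, since $|\nabla^2u|(T)=2\sqrt3\,\Ha(J_u)$.

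\emph{Step 2: Compactness for the diffuse energy.}
We adapt the Modica--Mortola argument, cf. \cite{Bal90}. Let $e^D$ denote the trace-free part of the strain, and write $D_\epsilon:=\dist(e^D(u_\epsilon),K)\leq\dist(e(u_\epsilon),K)$. Define
\begin{align*}
\Phi_w(e):=\tfrac12\big(\tfrac32-|e-e^{(w)}|^2\big)_+ .
\end{align*}
The three sets $\{\Phi_w>0\}$ are disjoint balls, and in each of them the centre is the nearest well. Consequently,
\begin{align}
\label{eq:MM}
\sum_{w\in\Lambda}|\nabla\Phi_w(e^D(u_\epsilon))|\leq D_\epsilon|\nabla e^D(u_\epsilon)|.
\end{align}
The integral of the right hand side is at most $E_\epsilon(u_\epsilon)/(2\epsilon)$. Along a subsequence, the functions $\Phi_w(e^D(u_\epsilon))$ thus converge in $L^1$ and almost everywhere to $BV$ functions, and $\dist(e(u_\epsilon),K)\to0$ almost everywhere. It follows that $e(u_\epsilon)$ converges almost everywhere, and hence that $u_\epsilon\to u$ in $H^1$. Since $\Phi_w(e(u))$ is $\frac34$ times the characteristic function of $\{e(u)=e^{(w)}\}$, we have $u\in\A(T)$.

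\emph{Step 3: The lower bound for the diffuse energy.}
For a planar vector field $v$ one has $|\nabla v|^2=2|e^D(v)|^2+2\det\nabla v$. We apply this to $v=\p_ju_\epsilon$. For $\eta\in C_c^\infty(T;[0,1])$, an integration by parts gives
\begin{align*}
\Big|\int_T\eta\det\nabla\p_ju_\epsilon\,dx\Big|\leq C_\eta\|\nabla u_\epsilon\|_{L^2}\|\nabla^2u_\epsilon\|_{L^2}\leq C_\eta\epsilon^{-1/2}.
\end{align*}
Therefore
\begin{align*}
\frac{E_\epsilon(u_\epsilon)}{\epsilon}
&\geq\int_T\eta\Big(\frac{D_\epsilon^2}{\epsilon}+2\epsilon|\nabla e^D(u_\epsilon)|^2\Big)dx-C_\eta\epsilon^{1/2}\\
&\geq2\sqrt2\int_T\eta\,D_\epsilon|\nabla e^D(u_\epsilon)|\,dx-C_\eta\epsilon^{1/2}.
\end{align*}
Each interface belongs to the boundary of two variants. By \eqref{eq:MM} and lower semicontinuity, the lower limit is thus at least $2\sqrt2\cdot\frac34\cdot2\int_{J_u}\eta\,d\Ha$. We conclude by letting $\eta$ increase to one.
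\end{proof}

\begin{lem}
\label{lem:upper}
We have $\limsup_{\epsilon\to0}\epsilon^{-1}\inf E_\epsilon\leq3\sqrt2\,\Ha(J_{u_*})$.
\end{lem}

\begin{proof}
\emph{Step 1: The choice of a mollifier.}
A monotone one-dimensional transition across a twin boundary, with profile $\theta(t/\epsilon)\in[0,1]$, costs $\epsilon\,m(\theta)$ per unit length, where
\begin{align*}
m(\theta):=\int_\R\big(6\min\{\theta,1-\theta\}^2+12(\theta')^2\big)\,dt.
\end{align*}
The profile with $\theta(t)=1-\theta(-t)=\frac12e^{t/\sqrt2}$ for $t\leq0$ has $m(\theta)=3\sqrt2$. Given $\delta>0$, we approximate it by a smooth non-decreasing transition $\theta$ from $0$ to $1$ with $m(\theta)\leq3\sqrt2+\delta$. We can arrange that $\theta'$ is even, supported in some interval $(-R,R)$ and constant near $0$.

Then $\theta'(t)=q(t^2)$ with a smooth function $q$. We set
\begin{align*}
\eta(x):=-\frac1\pi\int_\R q'(|x|^2+y^2)\,dy.
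\end{align*}
This function is smooth, radial and supported in $B_R$. In polar coordinates we find $\int_\R\eta(t,x_2)\,dx_2=q(t^2)=\theta'(t)$, and in particular $\int\eta=1$. Let $v_\epsilon$ be the convolution of $\epsilon^{-2}\eta(\cdot/\epsilon)$ with the function $u_*$ of Lemma \ref{lem:star}, which is defined on all of $\R^2$.

\emph{Step 2: The energy.}
Let $Z$ consist of the origin and of all vertices of the kites. The edges meet each other and $\p T$ only in $Z$, at positive angles, and the tiling is invariant under $x\mapsto-rx$. Hence there is $\kappa\in(0,1)$ with the following property. For $x\in\overline T\setminus Z$, the disc with centre $x$ and radius $\kappa\dist(x,Z)$ meets at most one edge. This edge lies in $T$, and there is no such edge if $x\in\p T$.

The set $N_\epsilon:=\{x\in\overline T:\dist(x,Z)\leq R\epsilon/\kappa\}$ has area at most $C\epsilon^2|\log\epsilon|$. Since $e(u_*)$ is bounded, we have $|e(v_\epsilon)|\leq C$ and $|\nabla^2v_\epsilon|\leq C|\nabla e(v_\epsilon)|\leq C/\epsilon$ everywhere. So $N_\epsilon$ contributes $O(\epsilon^2|\log\epsilon|)$ to the energy.

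Now let $x\in\overline T\setminus N_\epsilon$. If $B_{R\epsilon}(x)$ meets no edge, then $v_\epsilon(x)=u_*(x)$, because the kernel reproduces affine functions, and the energy density vanishes at $x$. Otherwise the disc meets exactly one edge, with normal $n$ and passing through some point $x_0$, and it does not contain the end points of this edge. Then
\begin{align*}
\nabla v_\epsilon(x)=\nabla u_*^-+\theta\big(n\cdot(x-x_0)/\epsilon\big)\,[\nabla u_*].
\end{align*}
Altogether, $E_\epsilon(v_\epsilon)\leq\epsilon\,m(\theta)\Ha(J_{u_*})+C\epsilon^2|\log\epsilon|$.

\emph{Step 3: The boundary condition.}
By Step 2, $v_\epsilon$ vanishes on $\p T$ outside the discs of radius $R\epsilon/\kappa$ around the three corners. Near the corners $u_*$ is Lipschitz, and it vanishes at them. In the discs of twice this radius we thus have $|v_\epsilon|\leq C\epsilon$ and $|\nabla v_\epsilon|\leq C$. We multiply $v_\epsilon$ by a cut-off function on scale $\epsilon$ which vanishes in the smaller discs and equals one outside the larger ones. This yields an element of $H^1_0\cap H^2$ and changes the energy by $O(\epsilon^2)$. Finally, we let $\delta\to0$.
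\end{proof}

\subsection{Proof of Theorem \ref{thm:select}}

\begin{proof}[Proof of Theorem \ref{thm:select}]
For $E_{\epsilon,1}$ and $E_{\epsilon,S}$ the star itself is a competitor without elastic energy. For $E_\epsilon$ we use Lemma \ref{lem:upper}. As $3\sqrt2\cdot3\sqrt6=18\sqrt3$ and $2\sqrt3\cdot3\sqrt6=18\sqrt2$, the asserted constants are upper bounds.

Take any sequence of competitors whose energy is within $o(\epsilon)$ of the infimum. By Lemma \ref{lem:lower}, a subsequence converges in $H^1$ to some $u\in\A(T)$ whose interfacial energy does not exceed that of $u_*$. Theorem \ref{thm:opt} implies that $u=u_*$, and the lower bound of Lemma \ref{lem:lower} then matches the upper bound. Since the sequence was arbitrary, the whole family converges.
\end{proof}

\subsection{A geometrically nonlinear variant}

For a transformation strain of size $\delta>0$, let $K_\delta:=\bigcup_{w\in\Lambda}SO(2)\exp(\delta e^{(w)})$. For deformations $x+\delta u(x)$ with $u\in H^1_0(T;\R^2)$ we consider the normalised frame indifferent energy
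\begin{align*}
E^{nl}_{\epsilon,\delta}(u):=\frac1{\delta^2}\int_T\dist^2(Id+\delta\nabla u,K_\delta)\,dx+\epsilon|\nabla^2u|(T).
\end{align*}
In the nonlinear theory the star is not exactly stress-free \cite{KK91, CDRZZ20}. It is nevertheless selected as long as the misfit is cheaper than the interfaces.

\begin{prop}
\label{prop:nonlin}
Let $\epsilon\to0$ and $\delta^2/\epsilon\to0$. Then $\epsilon^{-1}\inf E^{nl}_{\epsilon,\delta}\to18\sqrt2$, and every family whose energy is within $o(\epsilon)$ of the infimum converges to $u_*$ in $W^{1,1}(T)$.
\end{prop}

\begin{proof}
Comparing with the rotation by the angle $\delta\omega$, we find
\begin{align*}
\dist(Id+\delta\nabla u_*,K_\delta)\leq C\delta^2(1+\omega^2).
\end{align*}
The rotation of the star belongs to $L^4(T)$, so $E^{nl}_{\epsilon,\delta}(u_*)\leq18\sqrt2\,\epsilon+C\delta^2$.

Conversely, let $E^{nl}_{\epsilon,\delta}(u_\epsilon)\leq C\epsilon$. The gradients have mean zero, so they are bounded in $BV(T)$, and hence in $L^2(T)$. Along a subsequence they converge in $L^1$ and almost everywhere to $\nabla u$, where $u\in H^1_0$. If $F_\delta\to F$ as $\delta\to0$, then
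\begin{align*}
\delta^{-1}\dist(Id+\delta F_\delta,K_\delta)\to\dist\big(\tfrac12(F+F^t),K\big).
\end{align*}
By Fatou's lemma, $u\in\A(T)$. We conclude by the lower semicontinuity of the total variation and Theorem \ref{thm:opt}, as above.
\end{proof}

\section{The Shape of the Nucleus}
\label{sec:shape}

Proposition \ref{prop:signed} only detects the difference $a-b$, which vanishes for a regular hexagon. To compare different shapes we use two local identities instead. The first of them plays the role of the entropies of Jin and Kohn \cite{JK00} in the Aviles--Giga problem. In contrast to those, it depends on the parity of the level.

\subsection{Two local identities}

\begin{lem}
\label{lem:entropy}
Let $u\in\A(\Omega)$ with $\sigma=-1$, and let $k$ be its level.
\begin{itemize}
\item[(i)] The unit vector field $\Psi:=(-1)^kw$ satisfies $|\di\Psi|=\frac1{\sqrt2}\,\Ha\llcorner J_u$ in $\Omega$.
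\item[(ii)] If $k$ is bounded from below and $\Omega$ is simply connected, there is a Lipschitz function $P$ on $\R^2$ with $P=0$ outside $\Omega$ and $\nabla P=r^k\Psi$ in $\Omega$.
\end{itemize}
\end{lem}

\begin{proof}
By \eqref{eq:twin}, on $\Gamma_k^\pm(w^-)$ the normal $n$ and the tangent $\tau=in$ satisfy
\begin{align*}
n\cdot w^-=\varsigma c,\qquad n\cdot w^+=-\varsigma s,\qquad\tau\cdot w^-=\mp\varsigma s,\qquad\tau\cdot w^+=\pm\varsigma c.
\end{align*}
Thus $|[\Psi]\cdot n|=c-s=1/\sqrt2$, which proves (i).

In the situation of (ii), the field $r^k\Psi=(-r)^kw$, extended by zero, is bounded and piecewise constant on a Caccioppoli partition. Its tangential jump on $\Gamma_k^\pm(w^-)$ is $\pm\varsigma(-r)^k(s-rc)=0$, and its trace on $\p\Omega$ is normal. So it is the gradient of a Lipschitz function on $\R^2$. This function is constant on the connected set $\R^2\setminus\overline\Omega$, and we normalise the constant to be zero.
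\end{proof}

\subsection{Proof of Theorem \ref{thm:shape}}

\begin{proof}[Proof of Theorem \ref{thm:shape}]
We may assume that $\sigma=-1$. One-sidedness then means that the level is bounded from below. Let $\Psi$ and $P$ be as in Lemma \ref{lem:entropy}, and let $a,b$ be as in \eqref{eq:ab}. Denote by $H$ the regular hexagon of inradius one with outer normals $\pm\Lambda$. Its support function $h_H$ is even and equals one on $\pm\Lambda$. Therefore $\nabla P\cdot\Psi=h_H(\nabla P)>0$ a.e. in $\Omega$. In particular, the sets $\Omega_\pm:=\{\pm P>0\}$ partition $\Omega$ up to a null set.

\emph{Step 1: The nodal domains of $P$.}
For $\delta>0$ we test $\di\Psi$ with $\max\{-1,\min\{1,P/\delta\}\}$, which is Lipschitz and vanishes on $\p\Omega$. By the anisotropic coarea formula and Lemma \ref{lem:entropy}(i),
\begin{align*}
\frac1\delta\int_0^\delta\big(\Per_H(\{P>t\})+\Per_H(\{P<-t\})\big)\,dt
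=\frac1\delta\int_{\{|P|<\delta\}}\nabla P\cdot\Psi\,dx\leq\frac{\Ha(J_u)}{\sqrt2}.
\end{align*}
Letting $\delta\to0$ and using lower semicontinuity, we obtain
\begin{align*}
\Per_H(\Omega_+)+\Per_H(\Omega_-)\leq\Ha(J_u)/\sqrt2 .
\end{align*}

At $\Ha$-a.e. $x_0\in\p\Omega$, the field $\nabla P$ has the inner trace $w=\pm\nu$ and the outer trace zero. Hence $P(x_0+\rho x)/\rho\to(w\cdot\nu)(x\cdot\nu)_+$ locally uniformly as $\rho\to0$. Up to null sets, the part $\{\nu=w\}$ of $\p\Omega$ therefore equals $\p^*\Omega_+\cap\p\Omega$, and the part $\{\nu=-w\}$ equals $\p^*\Omega_-\cap\p\Omega$. Let $g$ be the integral of $h_H(n)$ over the common reduced boundary of $\Omega_+$ and $\Omega_-$ inside $\Omega$. Then $\Per_H(\Omega_+)=a+g$ and $\Per_H(\Omega_-)=b+g$. It follows that
\begin{align}
\label{eq:cut}
\begin{split}
\Ha(J_u)+\gamma\Ha(\p\Omega)&\geq\sqrt2(a+b+2g)+\gamma(a+b)\\
&=(\sqrt2+\gamma)(a+b+g)+(\sqrt2-\gamma)g.
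\end{split}
\end{align}

\emph{Step 2: The area.}
We claim that
\begin{align}
\label{eq:area}
12\sqrt3\,|\Omega|\leq(a+b+g)^2.
\end{align}
Suppose first that $2ab\leq2g(a+b)+g^2$. We apply Lemma \ref{lem:hexagon} to $\Omega$, with $x=\max\{a,b\}$ and $y=\min\{a,b\}$, and find
\begin{align*}
12\sqrt3\,|\Omega|\leq(a+b)^2+2ab\leq(a+b+g)^2.
\end{align*}
In the remaining case $2ab>2g(a+b)+g^2$, and so $g<\min\{a,b\}$. We apply Lemma \ref{lem:hexagon} to $\Omega_+$ with $(x,y)=(a,g)$ and to $\Omega_-$ with $(x,y)=(b,g)$. This gives
\begin{align*}
12\sqrt3\,|\Omega|\leq a^2+b^2+4g(a+b)+2g^2<(a+b+g)^2.
\end{align*}
Together, \eqref{eq:cut} and \eqref{eq:area} prove \eqref{eq:iso}.

\emph{Step 3: The equality case.}
The star gives equality, because $\Ha(\p T)^2=27=12\sqrt3\,|T|$. Conversely, suppose that equality holds. Since $\gamma<\sqrt2$, we have $g=0$ by \eqref{eq:cut}. Also \eqref{eq:area} is an equality, so we are in the first case of Step 2, and $ab=0$. By \eqref{eq:symm} we may assume that $b=0$.

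Now $12\sqrt3\,|\Omega|=a^2$ is the equality case of \eqref{eq:wulff} for the triangle $C=2T$. Hence $\Omega=T$ after a translation and a dilation. Then $\Ha(J_u)=\sqrt2\,\Ha(\p T)$, and Theorem \ref{thm:opt} yields $u=u_*$.
\end{proof}

\section{Discussion and Summary}
\label{sec:discuss}

\subsection{Relation to convex integration}

In the setting of Theorem \ref{thm:select}, the selection mechanism proposed in \cite{RTZ18} is as strong as it can be: out of all solutions of \eqref{eq:incl}, exactly one survives. This solution shares a basic feature of convex integration solutions, in that it involves infinitely many length scales. Its rotation, however, is unbounded. Thus none of the Lipschitz solutions produced by convex integration is a limit of minimisers in $T$.

\subsection{Self-similarity and experiments}

Symmetry, polygonal interfaces and self-similarity are not assumed in any of our theorems. They follow from minimality. The ratio $2-\sqrt3$ between successive generations comes from the recursion \eqref{eq:closure}, and so it does not depend on the elastic moduli or on the twin boundary energies. By Proposition \ref{prop:signed}, in any domain with $a\neq b$ no stress-free state of finite surface energy has interface lengths which decay faster than this with the level. This is consistent with the appearance of the same nested pattern in quite different materials \cite{MA80, KK91}.

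\subsection{Open problems}

Three questions remain. Firstly, in generic domains a boundary layer dominates the energy \cite{GRTZ24}, and we do not know whether minimisers converge strongly in the interior. Secondly, without one-sidedness the potential $P$ can be multi-valued, so that our proof of Theorem \ref{thm:shape} does not apply. Nuclei which enclose retained austenite are not covered either. Thirdly, Theorem \ref{thm:select} shows that minimisers resolve any fixed number of generations of the star for small $\epsilon$, but it gives no rate.

\subsection{Summary}

We have shown that the signed lengths of twin boundaries are invariants of the three-well problem. As a consequence, the tripole star is the unique limit of minimisers in the triangle, for diffuse and for sharp interface energies. Among simply connected, one-sided nuclei, the triangle is also the optimal shape.

\section{Appendix}
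\label{sec:append}

Let $C\subset\R^2$ be bounded and convex, with the origin in its interior and with support function $h_C$. For a bounded set $E$ of finite perimeter with outer normal $n$, we write $\Per_C(E):=\int_{\p^*E}h_C(n)\,d\Ha$. The \emph{Wulff inequality} states that
\begin{align}
\label{eq:wulff}
\Per_C(E)\geq2|C|^{1/2}|E|^{1/2}.
\end{align}
If $|E|>0$, equality holds if and only if $E$ agrees up to a null set with $x_0+tC$ for some $x_0\in\R^2$ and $t>0$ \cite{FM91}. In Section \ref{sec:shape} we used the following consequence, in which $H$ is the hexagon introduced there.

\begin{lem}
\label{lem:hexagon}
Let $E$ be a bounded set of finite perimeter and let $\p^*E=\Sigma_1\cup\Sigma_2$. Assume that either $n\in-\Lambda$ on all of $\Sigma_1$, or $n\in\Lambda$ on all of $\Sigma_1$. Let $x:=\Ha(\Sigma_1)>0$ and $y:=\int_{\Sigma_2}h_H(n)\,d\Ha$, and assume that $y\leq x$. Then
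\begin{align*}
12\sqrt3\,|E|\leq x^2+4xy+y^2 .
\end{align*}
\end{lem}

\begin{proof}
After a point reflection, $n\in-\Lambda$ on $\Sigma_1$. For $R\in[1,2]$ let
\begin{align*}
C_R:=\{z\in\R^2:\ -1\leq z\cdot w\leq R\mbox{ for all }w\in\Lambda\}.
\end{align*}
This is the triangle $2T$ with three corners of height $2-R$ cut off, so that $|C_R|=3\sqrt3-\sqrt3(2-R)^2$. Its support function equals one on $-\Lambda$, and it is at most $Rh_H$ because $C_R\subset RH$. Hence \eqref{eq:wulff} gives $4|C_R||E|\leq(x+Ry)^2$.

We choose $R=2-3y/(x+2y)\in[1,2]$ and abbreviate $q:=x^2+4xy+y^2$. Then $x+Ry=q/(x+2y)$ and $|C_R|=3\sqrt3\,q/(x+2y)^2$, which proves the claim.
\end{proof}

\end{document}
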